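\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Cone}{\mathscr{C}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\M}{\mathscr{M}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Res}{Res}

\title[Euclidean volumes and branch points]{Euclidean volumes of knots and branch points of the $A$--polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abrosimov, Kolpakov and Mednykh proved that when hyperbolic cone structures along a knot degenerate into a Euclidean one, the normalised volume of the limit is an algebraic number. We give a short proof of their theorem, in which the volume is read off from one Puiseux expansion of the curve defined by the $A$--polynomial. At a smooth point of this curve we also obtain a closed formula for the volume.
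\end{abstract}

\maketitle

\section{Introduction}

The $A$--polynomial of Cooper, Culler, Gillet, Long and Shalen \cite{CCGLS} ties the cone angle of a hyperbolic knot cone--manifold to the complex length of its singular geodesic. By the Schl\"afli formula it therefore governs the volume. This approach to volumes is well established, see \cite{CCGLS, HLM, Hodgson}.

As the cone angle grows, the hyperbolic structure may shrink to a point and become Euclidean after rescaling. For the geometry of this transition we refer to Porti \cite{Porti} and to Porti and Weiss \cite{PW}.

Throughout, $\K$ is a hyperbolic knot in a closed orientable $3$--manifold $\M$, and $\Cone_\alpha$ is the cone--manifold $(\M, \K)$ with angle $\alpha$ along $\K$. We work in the setting of \cite{AKM}. For $\alpha \in (\alpha_0 - \varepsilon, \alpha_0)$ the $\Cone_\alpha$ form a smooth family of hyperbolic cone--manifolds, and this family \textit{degenerates into a Euclidean structure}: rescaled by factors tending to infinity, it converges to a Euclidean cone--manifold $\Cone_{\alpha_0}$. The \textit{normalised Euclidean volume} $\vol \Cone_{\alpha_0}$ is the volume of the limit, with the length of $\K$ taken as the unit. Thus, if $\ell_\alpha$ is the length of $\K$ in $\Cone_\alpha$, then
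\begin{equation}\label{eq:limit}
\ell_\alpha \to 0, \qquad \Vol \Cone_\alpha \to 0, \qquad \frac{\Vol \Cone_\alpha}{\ell_\alpha^3} \to \vol \Cone_{\alpha_0} \in (0, \infty) \qquad \text{as } \alpha \to \alpha_0.
\end{equation}
Nothing else about the degeneration will be used.

Abrosimov, Kolpakov and Mednykh \cite{AKM} discovered that $\vol \Cone_{\alpha_0}$ is \textit{an algebraic number}, a counterpart of Sabitov's theorem on volumes of polyhedra \cite{Sabitov}. Their proof first builds a real version of the $A$--polynomial, the Riley polynomial, attached to the excellent component of the character variety. It then expresses the volume through the derivative of $\ell_\alpha^2$, using L'H\^opital's rule and Porti's asymptotics for $\ell_\alpha$. An equation for this derivative is reached by changes of variable and implicit differentiation, with five resultants in all.

The purpose of this paper is to give a simpler proof, which works with the $A$--polynomial itself. Puiseux's theorem gives $\ell_\alpha \sim c\,(\alpha_0 - \alpha)^r$, and the Schl\"afli formula forces $r = 1/2$ and $\vol \Cone_{\alpha_0} = 1/(3c^2)$. A square root can appear only at a branch point of the curve $A = 0$. Branch points are algebraic, hence so are the coefficients of the expansion, and so is $c$. In this way one classical expansion replaces the Riley polynomial and the eliminations that follow it. The only resultant left is the discriminant of $A$, and neither the excellent component nor Porti's asymptotics is needed. As a by--product, we find that $\vol \Cone_{\alpha_0} = \frac{1}{12} |A_{LL}/A_M|$ whenever the branch point is a smooth point of the curve. Here and below, subscripts $L$ and $M$ denote partial derivatives.

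Several ingredients have appeared before. The plan of deducing algebraicity from the $A$--polynomial and the Schl\"afli formula is that of \cite{AKM}. The square--root behaviour of $\ell_\alpha$ was established in \cite{Porti} under a cohomological hypothesis. That the Euclidean angle produces a multiple root of the $A$--polynomial is familiar from computations with two--bridge knots, see for instance Ham, Mednykh and Petrov \cite[\S 5]{HMP}. Finding Puiseux coefficients by successive substitution is Newton's method.

\section{Euclidean volumes and branch points}\label{sec:proof}

The following is the main theorem of \cite{AKM}.

\begin{theorem}\label{thm:main}
Suppose that the hyperbolic cone--manifolds $\Cone_\alpha$, $\alpha_0 - \varepsilon < \alpha < \alpha_0$, degenerate into a Euclidean cone--manifold $\Cone_{\alpha_0}$. Then $\vol \Cone_{\alpha_0}$ is algebraic, and one can compute its minimal polynomial from the $A$--polynomial of $(\M, \K)$.
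\end{theorem}

The last assertion has the same meaning as in \cite[\S 3]{AKM}: an exact computation yields finitely many candidates, and a numerical value of the volume selects one of them.

Put $t = \alpha_0 - \alpha$. We consider only small $t > 0$, and $f \sim g$ means that $f/g \to 1$ as $t \to 0$. The proof relies on three standard facts.

\medskip\noindent
\textit{The $A$--polynomial} \cite{CCGLS} (see also \cite[\S 2]{DG}). For a representation of $\pi_1(\M \setminus \K)$ in $SL_2(\mathbb{C})$, take the eigenvalues $(M, L)$ of the meridian and of a fixed longitude on a common eigenvector. The $A$--polynomial is a non--zero polynomial $A \in \mathbb{Z}[M, L]$ without repeated factors that vanishes at all but finitely many such pairs.

The holonomy of $\Cone_\alpha$ lifts to $SL_2(\mathbb{C})$ \cite{Culler}, continuously in $\alpha$. The meridian acts as a rotation through $\alpha$, and the longitude as a screw motion with the same axis and translation length $\ell_\alpha$. We thus have continuous functions $M = M(t)$ and $L = L(t)$ with
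\begin{equation}\label{eq:path}
A(M, L) = 0, \qquad M = M_0\, e^{-it/2}, \qquad L \overline{L} = e^{\ell_\alpha},
\end{equation}
where $M_0 = \pm e^{i\alpha_0/2}$. (If the meridian turns the other way, pass to the complex conjugate pair, which is also a zero of $A$.)

\medskip\noindent
\textit{The Schl\"afli formula} \cite{Hodgson}, \cite[Chapter 3]{CHK}. Along the family $\Cone_\alpha$ one has $\mathrm{d} \Vol \Cone_\alpha = -\frac12\, \ell_\alpha\, \mathrm{d}\alpha$.

\medskip\noindent
\textit{Puiseux's theorem} \cite[\S 8]{Forster}. The roots of a polynomial of degree $d$ whose coefficients are holomorphic near $t = 0$ are given by convergent Laurent series, each in some $t^{1/n}$ with $n \leq d$ and with finitely many negative powers. Distinct series take distinct values for small $t > 0$. Hence a root that is continuous and bounded for small $t>0$ is a convergent power series in $t^{1/n}$.

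\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Step 1: the volume in terms of one coefficient.} By \eqref{eq:limit}, \eqref{eq:path} and Puiseux's theorem, there is $n \leq \deg_L A$ such that
\begin{equation*}
L = a_0 + a_1 s + a_2 s^2 + \cdots, \qquad s = t^{1/n} > 0.
\end{equation*}
Then $e^{\ell_\alpha} = L \overline{L}$ is a power series in $s$ as well. As $\ell_\alpha$ is positive and tends to $0$, for some $k \geq 1$ we have
\begin{equation}\label{eq:c}
e^{\ell_\alpha} = 1 + c\, s^k + O(s^{k+1}), \qquad c = a_0 \overline{a}_k + a_1 \overline{a}_{k-1} + \cdots + a_k \overline{a}_0 > 0.
\end{equation}
Thus $\ell_\alpha \sim c\, t^r$ with $r = k/n$. Since $\Vol \Cone_\alpha \to 0$, the Schl\"afli formula gives
\begin{equation*}
\Vol \Cone_\alpha = \frac12 \int_\alpha^{\alpha_0} \ell_\beta \, \mathrm{d}\beta \sim \frac{c\, t^{r+1}}{2(r+1)},
\qquad
\frac{\Vol \Cone_\alpha}{\ell_\alpha^3} \sim \frac{t^{1-2r}}{2(r+1)\, c^2}.
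\end{equation*}
The last ratio has a finite non--zero limit, and therefore
\begin{equation}\label{eq:vol}
r = \frac12, \qquad \vol \Cone_{\alpha_0} = \frac{1}{3c^2}.
\end{equation}

\textit{Step 2: $M_0$ is algebraic.} Letting $t \to 0$ in \eqref{eq:path} gives $A(M_0, a_0) = 0$. If $A_L(M_0, a_0)$ were non--zero, then $L$ would be a power series in $t$ by the implicit function theorem. This would give $\ell_\alpha = O(t)$, contrary to $r = 1/2$. Hence $M_0$ is a root of
\begin{equation*}
D(M) = \Res_L(A, A_L) \in \mathbb{Z}[M],
\end{equation*}
and $D \neq 0$ because $A$ has no repeated factors.

\smallskip
\textit{Step 3: every $a_j$ is algebraic.} Let $j \geq 0$, and assume that $a_0, \ldots, a_{j-1}$ are algebraic. With a new variable $y$, expand in powers of $s$:
\begin{equation}\label{eq:newton}
A\bigl(M_0\, e^{-i s^n/2},\; a_0 + \cdots + a_{j-1} s^{j-1} + y\, s^j\bigr) = P_j(y)\, s^m + O(s^{m+1}).
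\end{equation}
Here $P_j(y)$ is the first non--zero coefficient. It exists, since otherwise $A(M, \cdot)$ would vanish identically for infinitely many $M$. By Step~2 and the inductive assumption, $P_j$ is a polynomial with algebraic coefficients. Substituting $y = a_j + a_{j+1} s + \cdots$ turns the left--hand side into $A(M, L) = 0$, and the coefficient of $s^m$ gives $P_j(a_j) = 0$. So $a_j$ is algebraic. By \eqref{eq:c} and \eqref{eq:vol}, so is $\vol \Cone_{\alpha_0}$.

\smallskip
Finally, $M_0$ is a root of $D$, we have $n = 2k \leq \deg_L A$, and each of $a_0, \ldots, a_k$ is a root of the corresponding $P_j$. Running through these choices produces, from $A$ alone, a finite list of explicit algebraic numbers $1/(3c^2)$, together with their minimal polynomials. The volume is one of these numbers.
\end{proof}

The precise sense in which the rescaled cone--manifolds converge is immaterial. Once $\ell_\alpha$ and $\Vol \Cone_\alpha$ tend to $0$, Step~1 shows that $\Vol \Cone_\alpha / \ell_\alpha^3$ has a limit in $[0, \infty]$, and the proof shows that this limit is algebraic whenever it is finite. No condition on $\alpha_0$ or on the homology class of $\K$ is involved.

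\section{Computing the minimal polynomial}\label{sec:algorithm}

Written as pseudocode, the last paragraph of the proof reads as follows.

\medskip
\noindent\textbf{Data:} the $A$--polynomial of $(\M, \K)$.

\noindent\textbf{Result:} the minimal polynomial of $\vol \Cone_{\alpha_0}$.

\begin{enumerate}
\item Compute $D = \Res_L(A, A_L)$.
\item For each root $M_0$ of $D$ on the unit circle and each even $n = 2k$ with $2 \leq n \leq \deg_L A$, let $a_j$ run through the roots of the polynomial $P_j$ in \eqref{eq:newton}, for $j = 0, \ldots, k$ in turn.
\item For each sequence $(a_0, \ldots, a_k)$ so obtained with $c = \sum_j a_j \overline{a}_{k-j} > 0$, record $1/(3c^2)$ and its minimal polynomial.
\item Output the minimal polynomial of the recorded number that matches the numerical value of $\vol \Cone_{\alpha_0}$.
\end{enumerate}

\medskip
The reason given for the existence of $P_j$ applies to every choice of $M_0 \neq 0$ and $a_0, \ldots, a_{j-1}$, so the procedure terminates. Items (1)--(3) require only exact arithmetic with algebraic numbers \cite{Cohen}, and no geometric input. In item (4) it suffices to know the volume with an error less than half the smallest gap between distinct recorded numbers. A numerical value serves the same purpose in Step~18 of the algorithm in \cite[\S 3]{AKM}.

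\section{Smooth point case}\label{sec:smooth}

This section is not needed for Theorem~\ref{thm:main}, but it makes examples quick. Write $L_0 = a_0$, so that $|M_0| = |L_0| = 1$. By Step~2, both $A$ and $A_L$ vanish at $(M_0, L_0)$. This is therefore a smooth point of the curve $A = 0$ exactly when $A_M$ does not vanish there.

\begin{proposition}\label{prop:smooth}
If $A_M(M_0, L_0) \neq 0$, then
\begin{equation}\label{eq:formula}
\vol \Cone_{\alpha_0} = \frac{1}{12} \left| \frac{A_{LL}(M_0, L_0)}{A_M(M_0, L_0)} \right|.
\end{equation}
\end{proposition}

\begin{proof}
Near $(t, y) = (0, L_0)$ the equation $A(M_0 e^{-it/2}, y) = 0$ defines $t$ as a holomorphic function of $y$, which is non--constant by \eqref{eq:path}. Write it as $t = g(y)^p$ with $g(L_0) = 0$ and $g'(L_0) \neq 0$. For small $t > 0$ the roots close to $L_0$ are then
\begin{equation*}
y = g^{-1}(\zeta\, t^{1/p}) = L_0\,(1 + \zeta\, b\, t^{1/p} + \cdots), \qquad \zeta^p = 1,
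\end{equation*}
where $b \neq 0$. We choose $g$ so that $\zeta = 1$ gives $L$.

The second pair of eigenvalues $(M^{-1}, L^{-1})$ is a zero of $A$, and so is its complex conjugate $(M, 1/\overline{L})$. The root $1/\overline{L} = L_0\,(1 - \overline{b}\, t^{1/p} + \cdots)$ differs from $L$, because $|L| > 1$. Hence $-\overline{b} = \zeta b$ for some $\zeta \neq 1$ with $\zeta^p = 1$. Thus $b + \overline{b} = (1 - \zeta)\, b \neq 0$ and $\ell_\alpha \sim (1 - \zeta)\, b\, t^{1/p}$. Comparing with Step~1, we find $p = 2$, $\zeta = -1$ and $c = 2b$, so that $\vol \Cone_{\alpha_0} = 1/(12 b^2)$. The coefficient of $t$ in $A(M, L) = 0$ gives $L_0^2\, b^2 A_{LL} = i M_0 A_M$ at $(M_0, L_0)$, and \eqref{eq:formula} follows.
\end{proof}

Since $A = A_L = 0$ at $(M_0, L_0)$, the ratio in \eqref{eq:formula} does not change if $A$ is divided by a monomial, or by any factor that is non--zero at this point.

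\section{Examples}

We test \eqref{eq:formula} on three cases from \cite[\S 5]{AKM}, from which the $A$--polynomials and the Euclidean angles are taken.

\subsection{Knot $4_1$}

After division by $M^4 L$, the $A$--polynomial of the figure--eight knot is
\begin{equation*}
A = L + L^{-1} - M^4 + M^2 + 2 + M^{-2} - M^{-4}.
\end{equation*}
Here $\alpha_0 = 2\pi/3$, $M_0 = e^{i\pi/3}$ and $L_0 = -1$. At this point $|A_{LL}| = 2$ and $|A_M| = |8 \sin \frac{4\pi}{3} - 4 \sin \frac{2\pi}{3}| = 6\sqrt{3}$. In agreement with \cite{AKM, MR}, we get
\begin{equation*}
\vol(4_1) = \frac{2}{12 \cdot 6\sqrt{3}} = \frac{\sqrt{3}}{108}.
\end{equation*}

\subsection{Manifold $\mathsf{m003}$}

For the sister of the figure--eight knot complement, division by $M^2 L^2$ gives
\begin{equation*}
A = L^2 M^{-1} + L^{-2} M + M^2 - M - 2 - M^{-1} + M^{-2}.
\end{equation*}
Now $\alpha_0 = 4\pi/3$ and $L_0^2 = M_0 = e^{2\pi i/3}$. Then $|A_{LL}| = 8$ and $|A_M| = |4 \sin \frac{4\pi}{3} - 2 \sin \frac{2\pi}{3}| = 3\sqrt{3}$, and we recover the value found in \cite{AKM}:
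\begin{equation*}
\vol(\mathsf{m003}) = \frac{8}{12 \cdot 3\sqrt{3}} = \frac{2\sqrt{3}}{27}.
\end{equation*}

\subsection{Knot $5_2$}

In this case $\alpha_0 \approx 2.4071698$ and
\begin{multline*}
A = 1 + L\,(-1 + 2M^2 + 2M^4 - M^8 + M^{10}) \\
+ L^2 (M^4 - M^6 + 2M^{10} + 2M^{12} - M^{14}) + L^3 M^{14}.
\end{multline*}
The double root of $A(M_0, \cdot)$ is $L_0 \approx 0.21605 - 0.97638\, i$, where $|A_{LL}| \approx 3.97478$ and $|A_M| \approx 33.4252$. Formula \eqref{eq:formula} gives $\vol(5_2) \approx 0.0099096$, again as in \cite{AKM}.

\end{document}
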